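# Semiclassical theory of Brown–Zak oscillations in chaotic antidot lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The periodic-orbit theory of the Kubo conductivity of chaotic antidot lattices predicts quantum oscillations that vanish exponentially with temperature. We show that the same Kubo formula contains a second oscillatory term, which is unaffected by thermal smearing. It comes from pairs of trajectories that run through the same pieces in a different order and in different unit cells. The term has a peak at each rational flux $p/q$ per cell, of relative height $2(\tau/qT_H)^2$, where $\tau$ is the scattering time and $T_H$ is the Heisenberg time of one cell. All peaks have the same universal line shape, which we calculate. For long scattering times their height exceeds $e^2/h$, the scale of the periodic-orbit contributions at zero temperature. We derive the result semiclassically for chaotic antidot potentials without point symmetries. For a network of identical chaotic cavities we prove it, with an error bound uniform in the flux.

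## I. Introduction

An antidot lattice is a two-dimensional electron gas with a periodic array of strong repulsive scatterers. Its classical dynamics can be chaotic, which makes it a natural place to look for signatures of chaos in quantum transport. Weiss et al. observed commensurability peaks in the magnetoresistance and, at lower temperatures, quantum oscillations on top of them [1]. The peaks have a classical explanation [2].

The oscillations were explained by Hackenbroich and von Oppen [3] and by Richter [4]. These authors evaluated the Kubo formula by stationary phase and obtained the classical conductivity $\sigma^{\rm cl}$ plus a sum over periodic orbits. An orbit of period $T_\gamma$ contributes a term of order $e^2/h$, multiplied by

$$
\frac{\pi k_BT\,T_\gamma/\hbar}{\sinh(\pi k_BT\,T_\gamma/\hbar)} .\tag{1}
$$

Later work included orbit bifurcations [5,6] and gave a rigorous periodic-orbit expansion of regularized response functions [7]. The oscillations in all these theories are subject to the factor (1).

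Superlattices also show oscillations that survive to high temperatures [8]. These Brown–Zak oscillations are tied to rational values of the flux per cell, at which Bloch states exist [9]. De Beule et al. [10] and de Vries et al. [11] traced thermally robust oscillations to the interference of paths of equal length in particular regular networks (see also [12]). The idea of equal-length interference used below is theirs. For periodic *chaotic* systems, the crossover from diffusive to ballistic Bloch transport is known when the lattice translations commute [13–15], and weak localization has been calculated [15]. To our knowledge, the dependence of the energy-averaged conductivity of such a system on the flux near a rational value has not been obtained.

We calculate this dependence here. Let $a$ be the lattice constant, $\alpha=eBa^2/h$ the flux per cell, and $\rho$ the mean density of states per area and spin. The Heisenberg time of a cell is $T_H=h\rho a^2$. The symmetric part of the classical conductivity is $\sigma^{\rm cl}=e^2\rho D$, where $D$ is the diffusion tensor. Our central result is that, near a reduced fraction $p/q$, the energy-averaged conductivity contains the term

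$$
\delta\sigma=2\,\sigma^{\rm cl}\left(\frac{\tau}{qT_H}\right)^{2}\Phi(y),\qquad
y=4\pi\left(\alpha-\frac pq\right)\frac{\tau\sqrt{\det D}}{a^2},\tag{2}
$$

with

$$
\Phi(y)=\int_0^\infty\!\!\int_0^\infty\!\!\int_0^\infty
\frac{e^{-u_1-u_2-u_3}\,du_1\,du_2\,du_3}{1+y^2(u_1u_2+u_2u_3+u_3u_1)} .\tag{3}
$$

It holds when $\tau$ is long compared with the Ehrenfest time and short compared with $T_H$. No factor of the form (1) appears.

Section II treats a network of random-matrix cavities, for which we prove Eq. (2). Section III derives it for the Hamiltonian and Kubo formula of Ref. [3]. That derivation uses the standard semiclassical theory of correlated trajectories and shares its statistical assumptions, so it is not a mathematical proof. We conclude in Sec. IV. Three appendices contain the details.

## II. Network of chaotic cavities

When the antidots are large, the regions between them form cavities joined by constrictions, and the lattice can be described as a network of identical scattering matrices [16]. We model a chaotic cavity by an $N\times N$ unitary matrix $U$ drawn from the Haar measure. The *same* matrix is used in every cell. The average over $U$, denoted by an overbar, plays the role of the energy average. In this section $a=1$ and time is counted in scattering events.

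Channel $i$ leads to the cavity displaced by ${\bf d}(i)\in\mathbb Z^2$. The fraction $f_{\bf d}$ of channels with step $\bf d$ is kept fixed as $N$ grows. We assume that there are finitely many steps, that they generate $\mathbb Z^2$, and that their mean is zero. The basic example has the four nearest-neighbor steps with $f_{\bf d}=1/4$. We define

$$
\chi({\bf k})=\sum_{\bf d}f_{\bf d}\,e^{i{\bf k}\cdot{\bf d}},\qquad
D_{\mu\nu}=\tfrac12\sum_{\bf d}f_{\bf d}\,d_\mu d_\nu,\qquad d_*=\max|{\bf d}| .
$$

With $\theta=2\pi\alpha$ and ${\bf x}\times{\bf y}=x_1y_2-x_2y_1$, one time step is the unitary operator

$$
W|{\bf R},j\rangle=\sum_iU_{ij}\,e^{i\theta\,{\bf R}\times{\bf d}(i)/2}\,|{\bf R}+{\bf d}(i),i\rangle .\tag{4}
$$

Here $T_H=N$. The Kubo formula in discrete time reads

$$
\frac{\sigma_{\mu\nu}}{e^2\rho}=\tfrac12C_{\mu\nu}(0)+\sum_{t\ge1}z^tC_{\mu\nu}(t),\qquad z=e^{-1/\tau},\tag{5}
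$$

$$
C_{\mu\nu}(t)=\frac1N\sum_{i,j,{\bf R}}d_\mu(j)\,d_\nu(i)\;\overline{|\langle{\bf R},i|W^t|{\bf 0},j\rangle|^2}.\tag{6}
$$

Classically, successive steps are independent and only the term $\frac12C(0)=D$ remains.

The Haar average in (6) is carried out in Appendix A. For every $\alpha$ and $1\le t\le\sqrt N$ we find

$$
\left|C_{\mu\nu}(t)-\frac{F_{\mu\nu}(t)}{N^2}\right|\le\frac54\,d_*^2\,\frac{t^6}{N^4},\tag{7}
$$

where

$$
F_{\mu\nu}(t)=\sum_{n_1+n_2=t-2}\!\!\big\langle d_\mu d_\nu\,e^{i\theta(\boldsymbol\xi_1+{\bf d})\times(\boldsymbol\xi_2+{\bf d})}\big\rangle
+\!\!\sum_{n_1+n_2+n_3=t-3}\!\!\big\langle d_\mu d'_\nu\,e^{i\theta(\boldsymbol\xi_1+{\bf Y})\times(\boldsymbol\xi_2+{\bf Y})}\big\rangle .\tag{8}
$$

The averages are classical. The $\boldsymbol\xi_j$ are displacements of independent walks of $n_j\ge0$ steps, $\bf d$ and $\bf d'$ are two further independent steps, and ${\bf Y}={\bf d}+\boldsymbol\xi_3+{\bf d}'$. Both sums describe two paths that traverse the pieces $\boldsymbol\xi_1$ and $\boldsymbol\xi_2$ in opposite order. In the basic example the first flux-dependent term is $F_{xx}(3)=(1+\cos\theta)/2$.

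To sum over $t$ we write

$$
\theta(\boldsymbol\xi_1+{\bf Y})\times(\boldsymbol\xi_2+{\bf Y})=\theta\,\boldsymbol\xi_1\times\boldsymbol\xi_2+{\bf k}\cdot{\bf Y},
\qquad {\bf k}=\theta(\boldsymbol\xi_1-\boldsymbol\xi_2)^\perp,\tag{9}
$$

where ${\bf x}^\perp=(-x_2,x_1)$. At fixed $\bf k$, the average over $\bf d$ in the first sum gives $-\partial_\mu\partial_\nu\chi$. In the second sum, $\bf d$ and $\bf d'$ give $-\partial_\mu\chi\,\partial_\nu\chi$, and the sum over $n_3$ gives $1/(1-z\chi)$. Hence

$$
\sum_tz^tF(t)=\frac{z^2}{(1-z)^2}\,K,\qquad
K=\big\langle e^{i\theta\boldsymbol\xi_1\times\boldsymbol\xi_2}\,b({\bf k})\big\rangle,\qquad
b_{\mu\nu}=-\partial_\mu\partial_\nu\chi-\frac{z\,\partial_\mu\chi\,\partial_\nu\chi}{1-z\chi}.\tag{10}
$$

In $K$, each of the two walks is stopped after $n$ steps with probability $(1-z)z^n$.

Now let $1\le\tau\le N^{2/5}$. The errors (7) sum to $O(\tau^7/N^4)$. For $t>\sqrt N$ we use $|C_{\mu\nu}(t)|\le d_*^2$, which follows from unitarity, and $|F_{\mu\nu}(t)|\le d_*^2t^2$. These times contribute $O(\tau^3e^{-\sqrt N/2\tau})$, which is also $O(\tau^7/N^4)$ because $\sqrt N/\tau\ge N^{1/10}$. We have thus shown that

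$$
\left|\frac{\sigma_{\mu\nu}}{e^2\rho}-D_{\mu\nu}-\frac{z^2K_{\mu\nu}}{N^2(1-z)^2}\right|\le{\rm const}\,\frac{\tau^7}{N^4}\tag{11}
$$

for all real $\alpha$, with a constant that depends only on the step distribution. Since $K$ is symmetric, the Hall conductivity has no correction at order $N^{-2}$.

Appendices B and C evaluate $K$ as $\tau\to\infty$:

$$
K\to\frac{2D}{q^2}\,\Phi(y)\quad\text{for }\alpha=\frac pq+\frac{y}{4\pi\tau\sqrt{\det D}},
\qquad\quad K\to0\quad\text{for fixed irrational }\alpha .\tag{12}
$$

Equations (11) and (12) prove Eq. (2), with a relative error that tends to zero, when $N,\tau\to\infty$ with $\tau=o(N^{2/5})$ at fixed $p/q$ and $y$. At a fixed irrational flux the correction is $o(\tau^2/N^2)$.

At integer flux the result can be checked for all $\tau$ by a known random-matrix argument [13,14]. The Haar measure is invariant under multiplication by diagonal unitary matrices, so only paths that use the same channels in a permuted order interfere. Such paths enclose an integer area, and $C(t)$ therefore has period one in $\alpha$.

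At $\alpha=0$, Bloch's theorem reduces $W$ to Haar-distributed $N\times N$ matrices. The map $X\mapsto\overline{U^{-t}XU^t}$ commutes with unitary conjugation, so it multiplies traceless matrices by a constant $\lambda_t$. Its trace is $1+(N^2-1)\lambda_t=\overline{|{\rm Tr}\,U^t|^2}=\min(t,N)$ [17]. Thus $C(t)=2D\lambda_t$, and

$$
\delta\sigma=2\sigma^{\rm cl}\,\frac{z^2(1-z^{N-1})}{(N^2-1)(1-z)^2}\qquad(\alpha\in\mathbb Z).\tag{13}
$$

This agrees with the peak height in (2) throughout $1\ll\tau\ll N$.

## III. Chaotic antidot lattices

### A. Kubo formula and correlated trajectories

We turn to the Hamiltonian $H=({\bf p}-e{\bf A})^2/2m+V({\bf r})$, where $V$ has period $a$ in both directions. As in Refs. [3,4], scattering enters through a level width $\Gamma=\hbar/2\tau$. For a sample of area $\Omega$, the symmetric part of the conductivity is

$$
\sigma_{\mu\nu}=\frac{e^2\pi\hbar}{\Omega}\,{\rm Tr}\{v_\mu\,\delta_\Gamma(E-H)\,v_\nu\,\delta_\Gamma(E-H)\}.\tag{14}
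$$

With $G^\pm=(E-H\pm i\Gamma)^{-1}$ one has $\delta_\Gamma=(\Gamma/\pi)G^+G^-$ and $[r_\mu,G^+]=i\hbar\,G^+v_\mu G^+$. The trace in (14) therefore equals $(\Gamma/\pi\hbar)^2\,{\rm Tr}\{[r_\mu,G^+][r_\nu,G^+]^\dagger\}$. This gives the familiar exact relation between conductivity and mean square displacement,

$$
\sigma_{\mu\nu}=-\frac{e^2\rho}{2\tau^2}\,\frac{\partial^2P}{\partial Q_\mu\partial Q_\nu}\bigg|_{{\bf Q}=0},\qquad
P({\bf Q})=\frac{\hbar}{2\pi\rho\,\Omega}\int d^2r\,d^2r'\,e^{i{\bf Q}\cdot({\bf r}'-{\bf r})}\,|G^+_{{\bf r}',{\bf r}}|^2 .\tag{15}
$$

Semiclassically, $P$ is a double sum over trajectories $\gamma,\gamma'$ from $\bf r$ to $\bf r'$. We evaluate its energy average under three assumptions.

1. The motion in the unit cell, with periodic boundary conditions, is hyperbolic and mixing. Displacements along disjoint long pieces of a trajectory are independent and Gaussian, with covariance $2Dt$. The number of cells traversed in each direction is uniformly distributed modulo $q$, independently of the coarse-grained displacement.
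2. Lattice translations are the only symmetries. In particular, the field breaks time reversal.
3. The scattering time satisfies $t_E\ll\tau\ll T_H$. This window is wide, since the Ehrenfest time $t_E$ grows as $\ln(1/\hbar)$ and $T_H$ as $1/\hbar$.

The diagonal terms give $P=1/w({\bf Q})$, where

$$
w({\bf k})=1/\tau+{\bf k}\cdot D{\bf k},
$$

and hence $\sigma^{\rm cl}=e^2\rho D$. The pairs of Refs. [3,4] differ in duration by the period of an orbit, so they drop out of the energy average.

The pairs that survive have equal durations. They differ only inside *encounters*, where $l\ge2$ stretches of a trajectory run close together and are connected differently by $\gamma$ and $\gamma'$ [18,19]. The pieces between encounters are called links. In a periodic system, the stretches need to be close only *modulo a lattice vector*.

Without time reversal there are no such pairs at order $1/T_H$. At order $1/T_H^2$ there are exactly two families [19]. We label the inner links by their displacements $\boldsymbol\xi_j$, and the encounter stretches by their displacements $\boldsymbol\eta,\boldsymbol\eta'$. Between the first and the last link, the two families run as follows.

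| Family | $\gamma$ | $\gamma'$ |
|---|---|---|
| one 3-encounter | $\boldsymbol\eta,\boldsymbol\xi_1,\boldsymbol\eta,\boldsymbol\xi_2,\boldsymbol\eta$ | $\boldsymbol\eta,\boldsymbol\xi_2,\boldsymbol\eta,\boldsymbol\xi_1,\boldsymbol\eta$ |
| two 2-encounters | $\boldsymbol\eta,\boldsymbol\xi_1,\boldsymbol\eta',\boldsymbol\xi_3,\boldsymbol\eta,\boldsymbol\xi_2,\boldsymbol\eta'$ | $\boldsymbol\eta,\boldsymbol\xi_2,\boldsymbol\eta',\boldsymbol\xi_3,\boldsymbol\eta,\boldsymbol\xi_1,\boldsymbol\eta'$ |

In both cases $\boldsymbol\xi_1$ and $\boldsymbol\xi_2$ are exchanged across a middle part, whose displacement is ${\bf Y}=\boldsymbol\eta$ or ${\bf Y}=\boldsymbol\eta'+\boldsymbol\xi_3+\boldsymbol\eta$. Up to the small separations within the encounters, ${\bf R}_j=\boldsymbol\xi_j+{\bf Y}$ ($j=1,2$) are lattice vectors. The two trajectories have the same end points in the plane, although they may be many cells apart in between.

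Their action difference is the integral of the symplectic form

$$
\omega=d(m{\bf v})\wedge d{\bf r}+eB\,dx\wedge dy
$$

over a phase-space surface $\Sigma$ spanned between $\gamma$ and $\gamma'$. Since $\omega$ is periodic, we may project $\Sigma$ to the unit cell. There the two trajectories also bound a thin surface $\Sigma_0$, made of narrow ribbons along the links and small patches in the encounters. Its symplectic area is the usual encounter action ${\bf s}\cdot{\bf u}$, where $\bf s$ and $\bf u$ are the stable and unstable separations [19].

The difference $\Sigma-\Sigma_0$ is a closed surface. The first term of $\omega$ is exact and integrates to zero over it. The second gives $eBa^2$ times the number of times the surface covers the cell. This number is an integer, so it can be computed with the small separations set to zero. Then $\Sigma_0$ has no area in the plane. Translating a piece does not change the area between the piece and its chord, so the oriented area between $\gamma$ and $\gamma'$ is

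$$
\boldsymbol\xi_1\times{\bf Y}+\boldsymbol\xi_1\times\boldsymbol\xi_2+{\bf Y}\times\boldsymbol\xi_2={\bf R}_1\times{\bf R}_2 .
$$

We conclude that

$$
S_\gamma-S_{\gamma'}={\bf s}\cdot{\bf u}+eB\,{\bf R}_1\times{\bf R}_2 .\tag{16}
$$

The last term is independent of the energy. It is an integer multiple of $eBa^2$, however strongly the field bends the trajectories.

### B. Longitudinal conductivity

We write $eB/\hbar=2\pi p/(qa^2)+\epsilon$ and ${\bf R}_j=a{\bf n}_j$. The rational part of the phase in (16) depends only on the ${\bf n}_j$ modulo $q$. By the first assumption it averages to

$$
\frac1{q^4}\sum_{{\bf n}_1,{\bf n}_2\bmod q}e^{2\pi i(p/q)\,{\bf n}_1\times{\bf n}_2}=\frac1{q^2},\tag{17}
$$

since the sum over ${\bf n}_2$ forces ${\bf n}_1\equiv0$. Analogous group averages occur for systems with discrete symmetries [20]. The remaining phase is $\epsilon\,\boldsymbol\xi_1\times\boldsymbol\xi_2+{\bf k}\cdot{\bf Y}$, with ${\bf k}=\epsilon(\boldsymbol\xi_1-\boldsymbol\xi_2)^\perp$.

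The integrals over $\bf s$, $\bf u$ and the link durations are given by established rules (Ref. [19], and Sec. 4 of Ref. [21] for end points in the bulk). Suppose that the classical average of the damping and phase factors over a link or an encounter of duration $t$ is $e^{-\kappa t}$.

- A link contributes $1/\kappa$.
- An $l$-encounter contributes $-\kappa/T_H^{\,l-1}$.
- If an end point lies inside the first or last encounter, the adjacent outer link is absent, and that encounter contributes $1/T_H^{\,l-1}$. There is no contribution with both end points in the same encounter.

We apply these rules at fixed $\boldsymbol\xi_1$ and $\boldsymbol\xi_2$. The two outer links have the rate $w_0=w({\bf Q})$, and the link $\boldsymbol\xi_3$ has the rate $w_1=w({\bf Q}+{\bf k})$.

The stretches of an encounter have equal displacements, so their phases add coherently, as in the theory of parametric correlations [22]. The displacement of an $l$-encounter occurs $l$ times in ${\bf r}'-{\bf r}$ and once in $\bf Y$. Its rate is therefore

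$$
\kappa_l=l/\tau+(l{\bf Q}+{\bf k})\cdot D(l{\bf Q}+{\bf k}).
$$

With $g=2{\bf Q}\cdot D({\bf Q}+{\bf k})$ this becomes

$$
\kappa_2=w_0+w_1+g,\qquad \kappa_3=2w_0+w_1+2g+2\,{\bf Q}\cdot D{\bf Q}.
$$

Apart from the common factor $T_H^{-2}$, the 3-encounter contributes

$$
-\frac{\kappa_3}{w_0^2}+\frac2{w_0}=-\frac{w_1+2g+2\,{\bf Q}\cdot D{\bf Q}}{w_0^2},\tag{18}
$$

and the two 2-encounters contribute

$$
\frac1{w_1}\left(1-\frac{\kappa_2}{w_0}\right)^2=\frac{w_1+2g+g^2/w_1}{w_0^2}.\tag{19}
$$

It remains to integrate over the two exchanged links. Each gives a factor $\tau$ and an average over its displacement, whose characteristic function is $1/\tau w({\bf k})$. Adding (18) and (19), we obtain

$$
\delta P({\bf Q})=\frac{\tau^2}{q^2T_H^2\,w_0^2}
\left\langle e^{i{\bf Q}\cdot(\boldsymbol\xi_1+\boldsymbol\xi_2)+i\epsilon\,\boldsymbol\xi_1\times\boldsymbol\xi_2}
\left[\frac{g^2}{w_1}-2\,{\bf Q}\cdot D{\bf Q}\right]\right\rangle .\tag{20}
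$$

The two families cancel at ${\bf Q}=0$ for every $\epsilon$, as conservation of probability requires. The bracket is already of second order in $\bf Q$, so Eq. (15) gives

$$
\delta\sigma_{\mu\nu}=e^2\rho\left(\frac{\tau}{qT_H}\right)^2
\left\langle e^{i\epsilon\,\boldsymbol\xi_1\times\boldsymbol\xi_2}
\left[2D_{\mu\nu}-\frac{4\,(D{\bf k})_\mu(D{\bf k})_\nu}{w({\bf k})}\right]\right\rangle .\tag{21}
$$

The bracket is the small-$\bf k$ form of the matrix $b$ in Eq. (10), which was obtained without any semiclassical assumption. Appendix C shows that the average equals $2D\,\Phi(2\epsilon\tau\sqrt{\det D})$. We thus arrive at

$$
\delta\sigma_{\mu\nu}=\frac{2e^2}{h}\,\frac{D_{\mu\nu}\,\tau^2}{q^2a^2T_H}\;
\Phi\!\left(\frac{2e\,(B-B_{p/q})\,\tau\sqrt{\det D}}{\hbar}\right),\qquad B_{p/q}=\frac pq\,\frac{h}{ea^2},\tag{22}
$$

which is Eq. (2). It is the leading term for small $\tau/T_H$, $t_E/\tau$ and $q^2a^2/D\tau$. The tensor $D$ is evaluated at the field of the peak.

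At finite temperature, Eq. (14) is averaged over energy with the derivative of the Fermi function. The peak positions in (22) do not depend on energy, while $\rho$ and $D$ vary only on classical scales. The average therefore leaves (22) unchanged as long as $k_BT$ is small on those scales. Temperature enters only through the inelastic part of $1/\tau$.

### C. Comparison with periodic-orbit theory and experiment

The term (22) and the periodic-orbit sum come from disjoint classes of trajectory pairs, so they add. They can be told apart in three ways.

First, the periodic-orbit phases shift with the electron density, whereas the fields $B_{p/q}$ do not. The main peaks are spaced by exactly $h/ea^2$.

Second, the new oscillations are not sinusoidal. The function $\Phi$ is even and positive, and it decreases with $|y|$. It behaves as $1-3y^2$ near the origin and falls off as $y^{-2}$. The peaks at half-integer and third-integer flux have $1/4$ and $1/9$ of the main height. All have the same width, of order $\hbar/eD\tau$.

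Third, the factor (1) removes the periodic orbits once $k_BT\gg\hbar/T_\gamma$, while (22) persists. Even at zero temperature, the main peaks exceed $e^2/h$ when $\tau\gg(a^2T_H/D)^{1/2}$. This time scales as $\hbar^{-1/2}$ and so lies inside the window $t_E\ll\tau\ll T_H$.

For the GaAs sample analyzed in Ref. [3], $a=200$ nm, so that $h/ea^2\approx0.1$ T and $T_H$ is about 20 ps. The scattering time fitted there is about 1 ps, shorter than the periods of the relevant orbits. That sample lies outside our window, and there is no conflict with the disappearance of its oscillations at 4.7 K. A test of Eq. (22) requires a lattice in which electrons stay coherent over many collisions with the antidots.

## IV. Discussion and summary

We have extended the semiclassical conductivity of chaotic antidot lattices by the leading oscillatory term that survives thermal averaging. Its origin is Eq. (16): exchanging two pieces of a trajectory encloses a whole number of unit cells. The mechanism needs neither a special Fermi contour nor a rotational symmetry, in contrast to the kagomé networks of Ref. [11]. The result depends on the antidot potential only through $\rho$ and $D$.

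The peak heights agree with what one would expect from the theory of Refs. [13,14], applied to a magnetic unit cell with Heisenberg time $qT_H$. That argument gives no information between the rational points, because $q$ changes discontinuously with the field. Equations (3) and (10) supply this dependence.

For the cavity network the result is proved for $\tau=o(N^{2/5})$, and the height of the integer peaks for all $1\ll\tau\ll N$. We expect the line shape to hold in the larger range too, but have not proved this. For general potentials we have calculated only the symmetric part of the conductivity, under the assumptions of Sec. III A, and we have kept the constant level width of Refs. [3,4]. Point symmetries, such as those of the model potential in Ref. [3], generate additional partner trajectories that we have not evaluated. Mixed dynamics and the regime $\tau\lesssim t_E$ also remain open.

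## Appendix A: Haar average

Here we prove Eqs. (7) and (8). A path is a sequence of channels $i_0,\dots,i_t$ with steps ${\bf d}_s={\bf d}(i_s)$. Its amplitude is

$$
e^{i\theta\mathcal A}\prod_{s=1}^tU_{i_si_{s-1}},\qquad \mathcal A=\tfrac12\sum_{1\le r<s\le t}{\bf d}_r\times{\bf d}_s .
$$

Equation (6) is a sum over pairs of paths $i,i'$ with $i_0'=i_0$, $i_t'=i_t$ and equal total displacement.

We use two known results, both valid for $N\ge t$. The first is the Weingarten formula [23],

$$
\overline{\prod_{s}U_{i_si_{s-1}}U^*_{i'_si'_{s-1}}}=\sum_{\pi_1,\pi_2\in S_t}{\rm Wg}(\pi_1^{-1}\pi_2)\prod_{s=1}^t\delta_{i_s,\,i'_{\pi_1(s)}}\;\delta_{i_{s-1},\,i'_{\pi_2(s)-1}} .\tag{A1}
$$

The second is the convergent expansion [24]

$$
N^t\,{\rm Wg}(\beta)=\sum_{r\ge0}(-1/N)^r\,n_r(\beta).\tag{A2}
$$

Here $n_r(\beta)$ counts the factorizations of $\beta$ into $r$ transpositions whose larger entries increase weakly. In particular, $\sum_\beta n_r(\beta)\le(t^2/2)^r$.

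Extend $\pi_1$ and $\pi_2$ to $\{0,\dots,t\}$ by fixing $0$, and let $c(s)=s+1$ modulo $t+1$. Together with the conditions on the first and last channels, the Kronecker symbols say that $i_s=i'_{\pi_1(s)}=i'_{c^{-1}\pi_2c(s)}$ for all $s$. Define

$$
\beta=\pi_1^{-1}\pi_2,\qquad\psi=\pi_1^{-1}c^{-1}\pi_2\,c,\qquad c'=\pi_1^{-1}c\,\pi_1=\beta\,c\,\psi^{-1}.
$$

Then $i_s$ is constant on the cycles of $\psi$, and the second path uses the channels of the first in the order $0,c'(0),c'^2(0),\dots$. The total displacements agree automatically.

The cycle $c'$ determines $\pi_1$. The pairs $(\pi_1,\pi_2)$ therefore correspond one-to-one to the pairs $(\beta,\psi)$ for which $\beta(0)=0$ and $\beta c\psi^{-1}$ is a single $(t+1)$-cycle. Let $|\psi|$ be the least number of transpositions with product $\psi$, so that $\psi$ has $t+1-|\psi|$ cycles. Summing over channels gives

$$
C_{\mu\nu}(t)=\sum_{\beta,\psi}\sum_{r\ge0}\frac{(-1)^r\,n_r(\beta)}{N^{\,r+|\psi|}}\,
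\big\langle d_{0\mu}\,d_{t\nu}\,e^{i\theta(\mathcal A-\mathcal A')}\big\rangle_\psi .\tag{A3}
$$

In this average, each cycle of $\psi$ carries one independent step with distribution $f_{\bf d}$. Since $c$ and $c'$ have the same sign, $r+|\psi|$ is even.

Many terms vanish. The step ${\bf d}_0$ does not occur in the areas, so the average is zero if $\psi(0)=0$. Next, $\psi(t)=\pi_1^{-1}(t)$ is never $0$. If it equals $t$, then ${\bf d}_t$ is the last step of both paths and cancels from $\mathcal A-\mathcal A'$, so the average is again zero. Removing first $t$ and then $0$ from their cycles, we can write every remaining $\psi$ uniquely as

$$
\psi=(t\ j)(0\ l)\,\psi',\qquad 1\le j,l\le t-1,\tag{A4}
$$

where $\psi'$ fixes $0$ and $t$, and $|\psi'|=|\psi|-2$.

The leading terms have $r=0$ and $\beta=\psi'={\rm id}$. If $l<j$, then $c'$ contains the shorter cycle $(0,l+1,\dots,j)$, and the pair is not admissible. If $j\le l$, then $c'$ is a single cycle with the order

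$$
0;\quad l+1,\dots,t;\quad j+1,\dots,l;\quad 1,\dots,j .
$$

The second path thus traverses three consecutive blocks of the first in reverse order. If their displacements are ${\bf X}_1,{\bf X}_2,{\bf X}_3$, then

$$
\mathcal A-\mathcal A'=({\bf X}_1+{\bf X}_2)\times({\bf X}_2+{\bf X}_3).
$$

For $j=l$ we have ${\bf d}_0={\bf d}_j={\bf d}_t={\bf d}$, and the blocks are $\boldsymbol\xi_1+{\bf d}$, $\bf 0$ and $\boldsymbol\xi_2+{\bf d}$. For $j<l$ we have ${\bf d}_0={\bf d}_l={\bf d}$ and ${\bf d}_j={\bf d}_t={\bf d}'$, and the blocks are $\boldsymbol\xi_1+{\bf d}'$, $\boldsymbol\xi_3+{\bf d}$ and $\boldsymbol\xi_2+{\bf d}'$. These two cases give the two sums in (8).

By (A4), at most $t^2(t^2/2)^{|\psi|-2}$ permutations contribute for a given $|\psi|\ge2$. Each average is bounded by $d_*^2$. Put $n=r+|\psi|$ and $x=t^2/2N\le\frac12$. The terms with $n\ge4$ are then bounded in total by

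$$
d_*^2\,\frac{t^2}{N^2}\sum_{n=4,6,\dots}(n-1)\,x^{n-2}
=d_*^2\,\frac{t^2}{N^2}\,\frac{x^2(3-x^2)}{(1-x^2)^2}\le\frac54\,d_*^2\,\frac{t^6}{N^4}.
$$

This proves (7).

## Appendix B: Long scattering times

Here we prove Eq. (12). We first note that $b({\bf k})$ is bounded uniformly in $\bf k$ and $z$. The mean step vanishes, so $\partial_\mu\chi=i\langle d_\mu(e^{i{\bf k}\cdot{\bf d}}-1)\rangle$. The Cauchy–Schwarz inequality gives $|\partial_\mu\chi|^2\le2d_*^2(1-{\rm Re}\,\chi)$. Since $|1-z\chi|\ge z(1-{\rm Re}\,\chi)$, it follows that $|b_{\mu\nu}|\le3d_*^2$.

Put $\delta=1-z$, so that $\tau\delta\to1$. The stopped walk has the characteristic function

$$
\varphi({\bf k})=\frac{\delta}{1-z\chi({\bf k})}.
$$

The steps generate $\mathbb Z^2$, so $\chi({\bf k})=1$ only for ${\bf k}\in2\pi\mathbb Z^2$. Hence $\varphi\to0$ uniformly away from these points, while $\varphi(\sqrt\delta\,\boldsymbol\kappa)\to(1+\boldsymbol\kappa\cdot D\boldsymbol\kappa)^{-1}$.

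**Flux near $p/q$.** By the continuity theorem for characteristic functions, the pair $(\sqrt\delta\,\boldsymbol\xi_j,\ \boldsymbol\xi_j\bmod q)$ converges in distribution to independent variables $(\boldsymbol\zeta_j,{\bf n}_j)$. Here ${\bf n}_j$ is uniform, and $\boldsymbol\zeta_j$ has the characteristic function $(1+\boldsymbol\kappa\cdot D\boldsymbol\kappa)^{-1}$.

The flux in (12) corresponds to $\theta=2\pi p/q+\delta\,[\epsilon+o(1)]$ with $\epsilon=y/(2\sqrt{\det D})$. The integrand of $K$ is bounded. In each residue class it converges locally uniformly in the scaled variables, to the limits given next, so we may pass to the limit under the average.

If ${\bf n}={\bf n}_1-{\bf n}_2\not\equiv0$, then $\bf k$ tends modulo $2\pi$ to $2\pi(p/q){\bf n}^\perp\notin2\pi\mathbb Z^2$. The matrix $b$ tends to a constant that depends only on $\bf n$. The phase contains the factor $e^{2\pi i(p/q)\,{\bf n}\times{\bf n}_2}$, whose sum over ${\bf n}_2$ vanishes. These classes do not contribute.

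The case ${\bf n}\equiv0$ has probability $q^{-2}$, and the rational part of the phase is then one. Modulo $2\pi$ we have ${\bf k}\simeq\sqrt\delta\,\boldsymbol\kappa$ with $\boldsymbol\kappa=\epsilon(\boldsymbol\zeta_1-\boldsymbol\zeta_2)^\perp$. Expanding $\chi$, we find

$$
K_{\mu\nu}\to\frac1{q^2}\left\langle e^{i\epsilon\,\boldsymbol\zeta_1\times\boldsymbol\zeta_2}
\left[2D_{\mu\nu}-\frac{4(D\boldsymbol\kappa)_\mu(D\boldsymbol\kappa)_\nu}{1+\boldsymbol\kappa\cdot D\boldsymbol\kappa}\right]\right\rangle .
$$

The average is that of Eq. (21) with $\tau=1$. By Appendix C it equals $2D_{\mu\nu}\Phi(y)$.

**Irrational flux.** Now $\varphi(\theta{\bf n})\to0$ for every nonzero ${\bf n}\in\mathbb Z^2$. By Weyl's criterion, both $\theta\boldsymbol\xi_1$ and $\bf k$ become uniformly distributed modulo $2\pi$.

The function $b$ is uniformly bounded, and away from the origin it converges uniformly to a continuous limit. We may therefore replace it by a fixed trigonometric polynomial, with an arbitrarily small error in the limit of $K$. It then suffices to treat one term $e^{i{\bf k}\cdot{\bf Y}}$ with ${\bf Y}\in\mathbb Z^2$. Using (9) and averaging over $\boldsymbol\xi_2$ gives

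$$
\left|\big\langle e^{i\theta(\boldsymbol\xi_1+{\bf Y})\times(\boldsymbol\xi_2+{\bf Y})}\big\rangle\right|
\le\Big\langle\big|\varphi\big(\theta(\boldsymbol\xi_1+{\bf Y})^\perp\big)\big|\Big\rangle .
$$

The right side tends to zero, because the argument of $\varphi$ becomes uniformly distributed, $|\varphi|\le1$, and $\varphi\to0$ uniformly away from the origin. Hence $K\to0$.

## Appendix C: Line shape

Here we evaluate the average in Eq. (21). Substitute $\boldsymbol\xi_j=(\tau D)^{1/2}{\bf x}_j$ and set $y=2\epsilon\tau\sqrt{\det D}$. The ${\bf x}_j$ have the characteristic function $1/(1+\kappa^2)$. With $\boldsymbol\kappa=\frac y2({\bf x}_1-{\bf x}_2)^\perp$, the average becomes

$$
D^{1/2}\left\langle e^{i(y/2)\,{\bf x}_1\times{\bf x}_2}\left[2-\frac{4\boldsymbol\kappa\boldsymbol\kappa^{\mathsf T}}{1+\kappa^2}\right]\right\rangle D^{1/2}
=2D\left\langle\frac{e^{i(y/2)\,{\bf x}_1\times{\bf x}_2}}{1+\kappa^2}\right\rangle .\tag{C1}
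$$

The equality uses rotational invariance, which allows $\boldsymbol\kappa\boldsymbol\kappa^{\mathsf T}$ to be replaced by $\kappa^2/2$.

The factor $1/(1+\kappa^2)$ equals $\langle e^{i\boldsymbol\kappa\cdot{\bf x}_3}\rangle$ for a third independent vector with the same distribution. The last average in (C1) is therefore

$$
\big\langle e^{i(y/2)\,{\bf X}\times{\bf X}'}\big\rangle,\qquad{\bf X}={\bf x}_1+{\bf x}_3,\quad{\bf X}'={\bf x}_2+{\bf x}_3 .
$$

Since $1/(1+\kappa^2)=\int_0^\infty du\,e^{-u-u\kappa^2}$, each ${\bf x}_j$ is Gaussian with variance $2u_j$ per component, where $u_j$ has the density $e^{-u_j}$. At fixed $u_1,u_2,u_3$, the pairs $(X_1,X_1')$ and $(X_2,X_2')$ are independent Gaussian vectors with the same covariance,

$$
M=2\begin{pmatrix}u_1+u_3&u_3\\u_3&u_2+u_3\end{pmatrix},\qquad\det M=4(u_1u_2+u_2u_3+u_3u_1).
$$

Averaging $e^{i(y/2)(X_1X_2'-X_2X_1')}$ over the second pair gives

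$$
\exp\!\left[-\tfrac18\,y^2\,(\det M)\;{\bf Z}\cdot M^{-1}{\bf Z}\right],\qquad{\bf Z}=(X_1,X_1').
$$

The average of this expression over $\bf Z$ is $1/(1+\frac14y^2\det M)$. Integrating over the $u_j$ yields the function $\Phi(y)$ of Eq. (3), so (C1) equals $2D\,\Phi(y)$.

## References

[1] D. Weiss et al., Phys. Rev. Lett. **66**, 2790 (1991); **70**, 4118 (1993).

[2] R. Fleischmann, T. Geisel, and R. Ketzmerick, Phys. Rev. Lett. **68**, 1367 (1992).

[3] G. Hackenbroich and F. von Oppen, Z. Phys. B **97**, 157 (1995), arXiv:cond-mat/9410113.

[4] K. Richter, Europhys. Lett. **29**, 7 (1995), arXiv:cond-mat/9410045.

[5] J. Blaschke and M. Brack, Europhys. Lett. **50**, 294 (2000), arXiv:cond-mat/9906387.

[6] J. P. Keating, S. D. Prado, and M. Sieber, Phys. Rev. B **72**, 245334 (2005), arXiv:cond-mat/0509219.

[7] M. Combescure and D. Robert, arXiv:math-ph/0211053.

[8] R. Krishna Kumar et al., Science **357**, 181 (2017); Proc. Natl. Acad. Sci. USA **115**, 5135 (2018); R. Huber et al., Nat. Commun. **13**, 2856 (2022).

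[9] E. Brown, Phys. Rev. **133**, A1038 (1964); J. Zak, Phys. Rev. **134**, A1602 (1964).

[10] C. De Beule, F. Dominguez, and P. Recher, Phys. Rev. Lett. **125**, 096402 (2020).

[11] F. K. de Vries et al., *Kagomé quantum oscillations in graphene superlattices*, arXiv:2303.06403.

[12] B. Fuller et al., arXiv:2610.08505.

[13] N. Taniguchi and B. L. Altshuler, Phys. Rev. Lett. **71**, 4031 (1993).

[14] D. K. Wójcik and J. R. Dorfman, Phys. Rev. Lett. **90**, 230602 (2003).

[15] C. Tian and A. I. Larkin, arXiv:cond-mat/0503333; C. Tian, arXiv:0812.2497.

[16] S. Uryu and T. Ando, Phys. Rev. B **53**, 13613 (1996).

[17] P. Diaconis and S. N. Evans, Trans. Amer. Math. Soc. **353**, 2615 (2001).

[18] M. Sieber and K. Richter, Phys. Scr. **T90**, 128 (2001); K. Richter and M. Sieber, Phys. Rev. Lett. **89**, 206801 (2002).

[19] S. Müller, S. Heusler, P. Braun, and F. Haake, New J. Phys. **9**, 12 (2007), arXiv:cond-mat/0610560.

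[20] C. Joyner, S. Müller, and M. Sieber, arXiv:1202.4998.

[21] J. Kuipers, D. Waltner, M. Gutiérrez, and K. Richter, Nonlinearity **22**, 1945 (2009), arXiv:0811.2164.

[22] T. Nagao et al., J. Phys. A **40**, 47 (2007); J. Kuipers and M. Sieber, J. Phys. A **40**, 935 (2007).

[23] B. Collins and P. Śniady, Commun. Math. Phys. **264**, 773 (2006).

[24] S. Matsumoto and J. Novak, Int. Math. Res. Not. **2013**, 362 (2013).
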